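\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\S{\mathbb S}
\def\R{\mathbb R}
\def\K{\mathcal K}
\def\J{\mathcal J}
\def\X{\mathcal X}
\def\HH{\mathcal H}
\def\tV{\widetilde V}
\def\tC{\widetilde C}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Exact and $C^1$ solutions]{Exact and $C^1$ solutions to the Musielak-Orlicz-Gauss image problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Sheng, Ye and Yi solved the Musielak-Orlicz-Gauss image problem for increasing functions in a weak form, which disregards the mass that the given measure places on the zero set of the support function. We remove the growth condition and the hemisphere condition from their theorem, and we construct solutions for which no mass is disregarded. For the $L_p$ dual Minkowski problem with $p,q>0$ and $p\ne q$, such solutions exist for every nonzero finite measure on $\S^n$ that vanishes on sets of Hausdorff dimension at most $n-1$. For functions of power type and densities bounded between positive constants, we find a solution with $C^1$ boundary whose support function has at most one zero. This zero cannot be avoided, and the statement fails for general Musielak-Orlicz functions.
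\end{abstract}

\maketitle

\section{Introduction and overview of the main results}

A Minkowski type problem asks which measures on the unit sphere arise as a given geometric measure of a convex body. The $L_p$ Minkowski problem \cite{Lut} and the dual Minkowski problem \cite{HLYZ} were unified in the $L_p$ dual Minkowski problem \cite{LYZ}, which in turn has Orlicz versions \cite{GHXY}. The Musielak-Orlicz-Gauss image problem of Huang, Xing, Ye and Zhu \cite{HXYZ} contains all of these, as well as the Gauss image problem \cite{BLYZZ}. When its two defining functions are increasing, the origin may lie on the boundary of a solution, and the equation degenerates there. This case was studied by Li, Sheng, Ye and Yi \cite{LSYY}. Our goal is to weaken the hypotheses of their existence theorem and to control the degeneracy.

Let $n\ge1$. Denote by $\K$ the set of convex bodies in $\R^{n+1}$ (compact, with nonempty interior) that contain the origin $o$, and by $\K_0$ the set of those containing $o$ in their interiors. For $\Omega\in\K$, let $u_\Omega$ and $r_\Omega$ be the support and radial functions, and put
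\[
Z_\Omega=\{x\in\S^n:u_\Omega(x)=0\}.
\]
This is the set of outer unit normals of $\Omega$ at $o$. For almost every $\xi$ with $r_\Omega(\xi)>0$, the point $r_\Omega(\xi)\xi$ has a unique outer unit normal $\alpha_\Omega(\xi)$, and $\alpha_\Omega(\xi)\notin Z_\Omega$.

As in \cite{LSYY}, let $\mathcal G_I^0$ consist of the continuous functions $G:[0,\infty)\times\S^n\to[0,\infty)$ such that $G_z>0$ for $z>0$, $zG_z$ is continuous on $[0,\infty)\times\S^n$, and both $G$ and $zG_z$ vanish at $z=0$. \emph{Throughout the paper, $G,\Psi\in\mathcal G_I^0$ and $d\lambda=p_\lambda\,d\xi$, where $p_\lambda$ is a Borel function bounded between two positive constants.} Write $g=zG_z$, $\psi=z\Psi_z$ and $\Theta=(G,\Psi,\lambda)$. For Borel sets $\omega\subseteq\S^n$, define
\begin{align*}
\tC_{G,\lambda}(\Omega,\omega)&=\int_{\{r_\Omega>0,\ \alpha_\Omega\in\omega\}}g(r_\Omega(\xi),\xi)\,d\lambda(\xi),\\
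\tC_\Theta(\Omega,\omega)&=\int_{\omega\setminus Z_\Omega}\frac{d\tC_{G,\lambda}(\Omega,x)}{\psi(u_\Omega(x),x)}.
\end{align*}
The second is the Musielak-Orlicz-Gauss image measure of \cite[Definition 1.1]{LSYY}.

\begin{problem}
Given a nonzero finite Borel measure $\mu$ on $\S^n$, find $\Omega\in\K$ and $\tau>0$ such that $\mu=\tau\tC_\Theta(\Omega,\cdot)$.
\end{problem}

We call such an $\Omega$ an \emph{exact solution}. We call $\Omega\in\K$ a \emph{weak solution} if, for some $\tau>0$,
\begin{equation}\label{weak}
\psi(u_\Omega(\cdot),\cdot)\,d\mu=\tau\,d\tC_{G,\lambda}(\Omega,\cdot).
\end{equation}
The main result of Li, Sheng, Ye and Yi \cite[Theorem 1.2]{LSYY} gives a weak solution when $p_\lambda$ is continuous, $\Psi(z,x)\to\infty$ as $z\to\infty$, and $\mu$ is not concentrated on any closed hemisphere.

Both sides of \eqref{weak} vanish on $Z_\Omega$, so \eqref{weak} is equivalent to
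\[
\mu=\tau\tC_\Theta(\Omega,\cdot)+\mu|_{Z_\Omega}.
\]
A weak solution is therefore exact if and only if $\mu(Z_\Omega)=0$. The difference can be large. Take $G=z^{n+1}$, $\Psi=z$ and $\lambda=\mu=dx$. The convex hull of $o$ and a distant unit ball is a weak solution, and $Z_\Omega$ carries almost half of $\mu$.

We use two conditions, each concerning only small values of $z$. The first is that, for some $\delta\in(0,1)$,
\begin{equation}\label{gap}
m(s):=\frac{\max\{g(z,\xi):0\le z\le s^{1-\delta},\ \xi\in\S^n\}}{\min\{\psi(s,x):x\in\S^n\}}\to0\quad\text{as }s\to0^+.
\end{equation}
It holds for $G=z^{q(\xi)}$ and $\Psi=z^{p(x)}$ if $\max p<\min q$. For the second, we say that $F\in\mathcal G_I^0$ is of \emph{power type} if there are $z_0>0$ and $\kappa\in(0,1]$ such that
\begin{equation}\label{power}
\kappa F(z,\xi')\le zF_z(z,\xi)\le\kappa^{-1}F(z,\xi')\quad\text{for }0<z\le z_0,\ \xi,\xi'\in\S^n.
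\end{equation}
Examples near $z=0$ are $z^p|\log z|^b$ and $z^p+a(\xi)z^{p'}$, with $0<p<p'$ and $a\geq0$. Our main results are the following two theorems.

\begin{theorem}\label{main1}
Every nonzero finite Borel measure $\mu$ on $\S^n$ admits a weak solution. It admits an exact solution in each of the following cases.\\
$(\mathrm{i})$ $\mu$ is concentrated on a closed hemisphere, but not on the boundary of that hemisphere.\\
$(\mathrm{ii})$ Condition \eqref{gap} holds, and $\mu$ vanishes on all Borel sets of Hausdorff dimension at most $n-1$.\\
$(\mathrm{iii})$ $G$ and $\Psi$ are of power type, and $\mu$ has a bounded density.
\end{theorem}

\begin{theorem}\label{main2}
Let $G$ and $\Psi$ be of power type, and let $d\mu=f\,dx$ with $f$ bounded between two positive constants. Then there is an exact solution $\Omega$ such that $Z_\Omega$ contains at most one point and $\partial\Omega$ is of class $C^1$.

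If moreover $f,p_\lambda$ are smooth and $G,\Psi$ are smooth for $z>0$, then $u=u_\Omega$ is smooth on $\S^n\setminus Z_\Omega$, where it satisfies
\begin{equation}\label{MA}
\tau u\,|Du|^{-n}G_z(|Du|,\xi)\,p_\lambda(\xi)\det(\nabla^2u+uI)=f\psi(u,x),
\end{equation}
with $Du=\nabla u+ux$ and $\xi=Du/|Du|$.
\end{theorem}

No relation between $G$ and $\Psi$ is assumed in Theorem \ref{main2}. For smooth data, \cite[Theorem 1.3]{LSYY} gives a solution in $\K_0$ when $g/\psi\to\infty$ at $z=0$, and otherwise gives a weak solution with no information on $Z_\Omega$.

For $G=z^q/q$, $\Psi=z^p/p$ and $d\lambda=d\xi/(n+1)$, the measure $\tC_\Theta(\Omega,\cdot)$ is the $L_p$ dual curvature measure of \cite{LYZ}, taken on $\{u_\Omega>0\}$. Denote it by $\tC_{p,q}(\Omega,\cdot)$.

\begin{cor}\label{corpq}
Let $p,q>0$ and $p\neq q$. Every nonzero finite Borel measure on $\S^n$ that vanishes on sets of Hausdorff dimension at most $n-1$ equals $\tC_{p,q}(\Omega,\cdot)$ for some $\Omega\in\K$. If the measure has a density bounded between two positive constants, then $\Omega$ can be chosen with $C^1$ boundary and with at most one zero of $u_\Omega$.
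\end{cor}

Let us compare this with earlier work. Weak solutions for power functions were found in \cite{CW,Hug} for $p>1$ and $q=n+1$, by B\"or\"oczky and Fodor \cite{BF} for $p>1$ and $q>0$, and by Chen and Li \cite{CL} for $p,q>0$. Exact solutions are known for $p>q$ \cite{BF,CL,HZ}, for even measures \cite{HZ}, for discrete measures when $p>1$ \cite{BF}, and for $0<p<1$ and $q=n+1$ \cite{BBCY,CLZ}. See also \cite{LP} for $0<p<1$ and $q>0$. We know of no earlier result giving exact solutions for all smooth positive densities when $1<p<q$.

The solutions in \cite{BF,CW,Hug} for $p>1$ have a different additional property: their surface area measure $S(\Omega,\cdot)$ vanishes on $Z_\Omega$. For $1<p<q$ they can have a corner at $o$ \cite{BF}, and for $q=n+1$ the set $Z_\Omega$ is the coincidence set of an obstacle problem \cite{JTX}. The solution in Theorem \ref{main2} has no corner, but it may have a facet through $o$, which $\tC_\Theta$ does not count.

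For $q=n+1$ and $0<p<1$, Bianchi, B\"or\"oczky and Colesanti \cite{BBC} proved that an exact solution with $f$ as in Theorem \ref{main2} is $C^1$ if $n\le2$, or if $S(\Omega,Z_\Omega)=0$; see also \cite{CW}. Theorem \ref{main2} provides a $C^1$ solution in every dimension. It does not assert that all solutions are $C^1$.

One would like exactness and a single zero under the hypotheses of \cite{LSYY} alone. Both statements are false. Section \ref{sec5} shows that one zero can be unavoidable, that one atom can prevent exactness, and that Theorem \ref{main2} fails in every dimension without \eqref{power}. For $n=1$, the last example has no exact solution although $\mu=dx$. We do not know whether the dimension condition in Theorem \ref{main1}(ii) can be replaced by the absence of atoms.

The proofs do not use a curvature flow. We deform the family of all translates of a ball that contain $o$. Brouwer's theorem then yields bodies in $\K_0$ that solve \eqref{weak} with an extra term $\sigma u^{-n}dx$, $\sigma\geq0$, added to the side of $\mu$. The sign of $\sigma$ limits the mass that $\mu$ can place where $u$ is small. The exponent $-n$ ensures that, in the limit, either $Z_\Omega$ has at most one point or $S(\Omega,Z_\Omega)=0$. In the second case we study the sublevel sets of $u_\Omega$. Treating the position of the origin as a min-max variable goes back to Chou and Wang \cite{CW}, and a topological choice among deformed bodies was used by Guang, Li and Wang \cite{GLW}.

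Section \ref{sec2} contains the deformation argument, and Section \ref{sec3} the estimates near $Z_\Omega$. The main results are proved in Section \ref{sec4}, and the examples are given in Section \ref{sec5}.

\section{Preliminaries and properties of the functionals}\label{sec2}

We refer to \cite{Sch} for standard facts on convex bodies. Let $B$ be the closed unit ball, and let $|E|$ be the Lebesgue measure of a set $E$ in a sphere or a Euclidean space. Support functions are extended $1$-homogeneously, so that the subdifferential $\partial u_K(x)$ is the face of $K$ with outer normal $x$. We abbreviate $\tC=\tC_{G,\lambda}$. For compact convex sets $K\ni o$, put
\[
\tV(K)=\int_{\S^n}G(r_K(\xi),\xi)\,d\lambda(\xi),\qquad \J(K)=\int_{\S^n}\Psi(u_K(x),x)\,d\mu(x).
\]
Note that $\tV(K)>0$ if and only if $K\in\K$. By \cite[Propositions 4.1 and 4.3]{LSYY}, if $K_j\in\K$ converge to $K$, then $\tV(K_j)\to\tV(K)$; if also $K\in\K$, then $\tC(K_j,\cdot)\to\tC(K,\cdot)$ weakly.

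Let $\nu=\nu(y)$ be the outer unit normal, defined $\HH^n$-almost everywhere on $\partial K$, and let
\[
W(y)=|y|^{-n-1}g(|y|,y/|y|)\,p_\lambda(y/|y|).
\]
Radial projection of $\partial K$ has Jacobian $\ip y\nu|y|^{-n-1}$. Hence $\tC(K,\cdot)$ is the image of $\ip y\nu W\,d\HH^n$ under $\nu$. If $\tC(K,\cdot)$ has a density $\varrho$, then it does not charge the set where $u_K$ is not differentiable. In that case, for every Borel function $\phi\ge0$,
\begin{equation}\label{area}
\int_{\partial K\cap\{\ip y\nu>0\}}\phi(y,\nu)\,W\,d\HH^n=\int_{\{u_K>0\}}\phi(Du_K,x)\,\frac{\varrho}{u_K}\,dx.
\end{equation}

Write $[h]=\{y:\ip yx\le h(x)\text{ for all }x\in\S^n\}$. The first part of the next lemma is the variational formula of \cite{HLYZ,HXYZ}, with the origin allowed on the boundary.

\begin{lem}\label{var}
Let $K\in\K$.\\
$(\mathrm{i})$ If $\phi\in C(\S^n)$ and $K_t=[u_K\exp(t\phi)]$, then $\frac{d}{dt}\tV(K_t)=\int\phi\,d\tC(K_t,\cdot)$ for all $t\in\R$.\\
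$(\mathrm{ii})$ Suppose that $\J(K)>0$, and that no body in $\K$ generating the same cone as $K$ has both larger $\tV$ and smaller $\J$. Then $K$ is a weak solution.
\end{lem}

\begin{proof}
We have $K_t\subseteq\exp(|t-s|\max|\phi|)K_s$ for all $s,t$. Thus all $K_t$ generate the same cone. Let $\xi$ be a unit vector in its interior. Then $u_K(x)>0$ whenever $\ip x\xi\ge0$, and
\[
\frac1{r_{K_t}(\xi)}=\max_{x\in\S^n,\ \ip x\xi\ge0}\frac{\ip x\xi}{u_K(x)}\exp(-t\phi(x)).
\]
Every maximizer is an outer normal of $K_t$ at $r_{K_t}(\xi)\xi$. For fixed $t$ and almost every $\xi$, it is therefore unique, and $\partial_t\log r_{K_t}(\xi)=\phi(\alpha_{K_t}(\xi))$. Dominated convergence gives (i).

If $K$ is not a weak solution, then the nonzero measures $\tC(K,\cdot)$ and $\psi(u_K,\cdot)\mu$ are linearly independent. So some $\phi$ satisfies
\[
\int\phi\,d\tC(K,\cdot)>0>\int\phi\,\psi(u_K,\cdot)\,d\mu.
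\]
Since $u_{K_t}\le u_K\exp(t\phi)$, the body $K_t$ contradicts the assumption of (ii) for small $t>0$.
\end{proof}

\emph{Until the end of Section \ref{sec3}, assume that $\mu$ is not concentrated on any closed hemisphere.} By compactness, there is $\zeta>0$ such that $\mu(\{x:\ip xe\ge\zeta\})\ge\zeta$ for all $e\in\S^n$. Consequently,
\begin{equation}\label{coercive}
\J(K)\ge\zeta\min_{x\in\S^n}\Psi\big(\zeta\max_{\S^n} u_K,x\big).
\end{equation}
For $R>0$, let
\[
\X_R=\Big\{K\in\K:\ \J(K)\le\J(2RB),\ \ \tV(K)\ge\min_{|y|\le R}\tV(RB+y)\Big\}.
\]
This set contains the balls $RB+y$ with $|y|\le R$. Since $\J(2RB)\to0$ as $R\to0$, \eqref{coercive} shows that $\sup_{K\in\X_R}\max u_K\to0$. In particular, $\X_R$ is compact for small $R$.

\begin{proposition}\label{engine}
For every small $R$ there is a weak solution $\Omega_R\in\X_R$ with the following property. It is the limit of bodies $K_j\in\X_R\cap\K_0$ whose support functions $u_j$ satisfy
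\begin{equation}\label{pen}
d\tC(K_j,\cdot)=\gamma_j\psi(u_j,\cdot)\,d\mu+\sigma_ju_j^{-n}\,dx,
\end{equation}
where $\gamma_j,\sigma_j\ge0$ and $\gamma_j\to\gamma=1/\tau>0$.
\end{proposition}

\begin{proof}
Let $\X=\X_R\cap\K_0$ and $\beta(K)=\int_{\S^n}u_K^{-n}dx$. The support functions of members of $\X$ are uniformly Lipschitz, so $\beta(K)\to\infty$ as $\min u_K\to0$. Hence the sublevel sets of $\beta$ in $\X$ are compact. The members of $\X_R$ with centroid $o$ form a compact subset of $\X$. Fix an integer $j$ so large that $\beta<j$ on this subset.

We claim that \eqref{pen} has a solution $K_j\in\X$ with $\gamma_j,\sigma_j\geq0$, and with $\sigma_j=0$ if $\beta(K_j)<j$. Suppose not. For $K$ in the compact set $\mathcal Y=\{K\in\X:\beta(K)\le j+1\}$, consider the measures
\[
\tC(K,\cdot),\qquad-\psi(u_K,\cdot)\mu,\qquad-u_K^{-n}dx,
\]
omitting the third if $\beta(K)<j$. No convex combination of them vanishes: its first coefficient would have to be positive, and the claim would hold. By separation in $\R^2$ or $\R^3$, some $\phi\in C(\S^n)$ has integral greater than $1$ against each of them. The same $\phi$ works in a neighbourhood of $K$. A partition of unity gives a continuous map $K\mapsto\phi_K$ on $\mathcal Y$ with this property.

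Put $h_{K,t}=u_K\exp(t\phi_K)$. By continuity and compactness, there is $t_0>0$ such that, for $K\in\mathcal Y$ and $0\le t\le t_0$,
\[
\int\phi_K\,d\tC([h_{K,t}],\cdot)>0,\qquad\int\phi_K\,\psi(h_{K,t},\cdot)\,d\mu<-1,
\]
and also $\int\phi_Kh_{K,t}^{-n}\,dx<0$ if $\beta(K)\ge j$. Integrate in $t$, using Lemma \ref{var} and $u_{[h]}\le h$. This gives
\[
\tV([h_{K,t}])\ge\tV(K),\qquad\J([h_{K,t}])\le\J(K)-t,
\]
and $\beta([h_{K,t}])\ge\beta(K)$ if $\beta(K)\ge j$.

Define $T(K)=[h_{K,t}]$ with $t=t_0\min\{1,j+1-\beta(K)\}$ for $K\in\mathcal Y$, and $T(K)=K$ for $K\in\X\setminus\mathcal Y$. Then $T:\X\to\X$ is continuous, maps $\{\beta\ge j\}$ into itself, and lowers $\J$ by at least $t_0$ on $\{\beta<j\}$. For an integer $N>\J(2RB)/t_0$, the iterate $T^N$ therefore maps $\X$ into $\{\beta\ge j\}$.

Choose $R'<R$ such that $\beta(RB+y)>j+1$ when $|y|=R'$. The map sending $y\in R'B$ to the centroid of $T^N(RB+y)$ is continuous, is the identity on the boundary, and omits $o$. This contradicts Brouwer's theorem and proves the claim.

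Along a subsequence, $K_j\to\Omega\in\X_R$. The total masses in \eqref{pen} are bounded, so $\sigma_j\le C/j$. Also, $\gamma_j$ is bounded, because $\int\psi(u_\Omega,\cdot)\,d\mu>0$ by \eqref{coercive}. We may assume that $\gamma_j\to\gamma$. Testing \eqref{pen} with functions compactly supported in $\S^n\setminus Z_\Omega$ gives $\tC(\Omega,\cdot)=\gamma\psi(u_\Omega,\cdot)\mu$ there. Both sides vanish on $Z_\Omega$. Finally, $\gamma>0$ because $\tC(\Omega,\cdot)\neq0$.
\end{proof}

For each small $R$, we fix one such $\Omega_R$ and one sequence $K_j$.

\section{Estimates near the zero set}\label{sec3}

\subsection{The measure of the sublevel sets}
The first lemma says that a support function is rarely both small and steep. For $K\in\K$, $\delta\in(0,1)$ and $t>0$, let
\[
E_t(K)=\Big\{x\in\S^n:\ 0<u_K(x)\le t,\ \max_{y\in\partial u_K(x)}|y|>u_K(x)^{1-\delta}\Big\}.
\]
We consider Borel measures $\mu'$ on $\S^n$ such that, for some $A,\eta>0$,
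\begin{equation}\label{frost}
\mu'(B_\rho(x))\le A\rho^{n-1+\eta}\quad\text{for all open balls }B_\rho(x).
\end{equation}

\begin{lem}\label{steep}
Let $K\in\K$ and $u=u_K$. Then
\begin{equation}\label{coarea}
\int_{\S^n\cap\{u\le t\}}|Du|\,dx\le C_nt.
\end{equation}
If \eqref{frost} holds and $2t^\delta\le1$, then $\mu'(E_t(K))\le C_{n,\delta,\eta}\,A\,t^{\delta\eta}$.
\end{lem}

\begin{proof}
Since $Du$ is $0$-homogeneous, the integral in \eqref{coarea} is at most $n+1$ times
\[
\int_{B\cap\{u\le t\}}|Du|=\int_0^t\HH^n(B\cap\{u=s\})\,ds\le|\S^n|\,t.
\]
The last inequality holds because $\{u\le s\}$ is convex.

For the second statement, let $0<s\le t$, $\rho=2s^\delta$ and $E=E_t(K)\cap\{s/2<u\le s\}$. For $x\in E$, choose $y\in\partial u(x)$ with $|y|>s/\rho$. If $1/2\le a\le1$, then
\[
u(ax)\le s<\rho|y|\le u(ax+\rho y/|y|).
\]
So $ax$ is within distance $\rho$ of the boundary of the convex body $\{u\le s\}\cap2B$. The $2\rho$-neighbourhood of this boundary has volume at most $C_n\rho$.

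Let $\{x_i\}$ be a maximal $\rho$-separated subset of $E$. The sets
\[
\{ax:\ 1/2\le a\le1,\ x\in\S^n\cap B_{\rho/2}(x_i)\}
\]
are disjoint, lie in that neighbourhood, and have volume at least $c_n\rho^n$. Hence $E$ is covered by $C_n\rho^{1-n}$ balls of radius $\rho$, and $\mu'(E)\le C_nA\rho^\eta$. Now sum over $s=2^{-k}t$, $k\ge0$.
\end{proof}

\begin{lem}\label{sublevel}
Assume \eqref{gap}, and let $\mu'\le\mu$ satisfy \eqref{frost}. Then, for small $t>0$,
\[
\mu'(\{u_{\Omega_R}<t\})\le\tau\lambda(\S^n)\sup_{0<s\le t}m(s)+Ct^{\delta\eta}.
\]
In particular, $\mu'(Z_{\Omega_R})=0$.
\end{lem}

\begin{proof}
Let $F=\{u_j\le t\}\setminus E_t(K_j)$. If $x=\alpha_{K_j}(\xi)\in F$, then $r_{K_j}(\xi)\le u_j(x)^{1-\delta}$. Since $u_j>0$ and $\sigma_j\ge0$, equation \eqref{pen} gives
\[
\gamma_j\mu(F)\le\int_F\frac{d\tC(K_j,x)}{\psi(u_j(x),x)}\le\lambda(\S^n)\sup_{0<s\le t}m(s).
\]
Add the bound for $\mu'(E_t(K_j))$ from Lemma \ref{steep}, let $j\to\infty$, and use Fatou's lemma.
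\end{proof}

\subsection{The boundary near the origin}
\emph{In the rest of this section, $G$ and $\Psi$ are of power type, and $d\mu=f\,dx$ with $f$ bounded.} The constants implied by $\lesssim$ and $\asymp$ depend only on $n,G,\Psi,\lambda,\mu$, unless stated otherwise.

Take common constants $z_0,\kappa$ in \eqref{power}, and fix $\xi_0\in\S^n$. Put $G_0(z)=G(z,\xi_0)$ for $z\le z_0$ and $G_0(z)=G_0(z_0)z/z_0$ for $z>z_0$. Define $\Psi_0$ in the same way. Then $G\asymp g\asymp G_0$ and $\Psi\asymp\psi\asymp\Psi_0$ for $z\le z_0$. Moreover, for $F_0\in\{G_0,\Psi_0\}$, $z>0$ and $\theta\ge1$,
\begin{equation}\label{doubling}
\theta^\kappa F_0(z)\le F_0(\theta z)\le\theta^{1/\kappa}F_0(z),\qquad\int_0^zF_0(s)\frac{ds}s\asymp F_0(z).
\end{equation}

\begin{lem}\label{size}
There is $C_1$ such that, for all small $R$, every $K\in\X_R$ lies in $C_1RB$ and contains a ball of radius $R/C_1$. The constant of $\Omega_R$ satisfies $\gamma\asymp G_0(R)/\Psi_0(R)$.
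\end{lem}

\begin{proof}
For small $R$ we have $\max u_K\le z_0$. By \eqref{coercive}, $\Psi_0(\zeta\max u_K)\lesssim\Psi_0(R)$. Hence $\max u_K\lesssim R$ by \eqref{doubling}.

Each ball $RB+y$ with $|y|\le R$ contains a ball of radius $R/2$ with $o$ on its boundary. Thus $\tV(K)\asymp G_0(R)$. For $c\leq 1$, the set $\{r_K\le cR\}$ contributes at most $Cc^\kappa G_0(R)$ to $\tV(K)$. Fixing $c$ small, we get $|\{r_K>cR\}|\gtrsim1$, and so $|K|\gtrsim R^{n+1}$. With the bound on $\max u_K$, this gives the inner ball.

Finally, $\J(K)\asymp\Psi_0(R)$ by \eqref{coercive}, and integrating \eqref{weak} gives $\gamma\asymp\tV(\Omega_R)/\J(\Omega_R)$.
\end{proof}

\begin{lem}\label{facet}
If $Z_{\Omega_R}$ contains at least two points, then $\ip y\nu>0$ for $\HH^n$-almost every $y\in\partial\Omega_R$.
\end{lem}

\begin{proof}
Here constants may depend on $R$. Every Lipschitz function $F$ on $\S^n$ satisfies $\int\nabla F\,dx=n\int Fx\,dx$. For $F=u_j^{-n}$, this reads
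\begin{equation}\label{balance}
\int_{\S^n}u_j^{-n-1}Du_j\,dx=0.
\end{equation}

Fix $e\in Z_{\Omega_R}$. On $K_j$ we have $\ip ye_+\le\min\{|y|,u_j(e)\}$, and $u_j(e)\to0$. Since $\HH^n(\partial K_j\cap sB)\le|\S^n|s^n$, a dyadic sum and \eqref{doubling} give
\[
\int_{\partial K_j\cap sB}|y|\,W\,d\HH^n\le CG_0(s).
\]
Outside $sB$, the weight $W$ is bounded on $\partial K_j$ uniformly in $j$. It follows that $\int_{\partial K_j}\ip ye_+W\,d\HH^n\to0$. By \eqref{balance}, \eqref{area} and \eqref{pen},
\[
\sigma_j\int_{\S^n}\frac{|\ip{Du_j}e|}{u_j^{n+1}}\,dx=2\sigma_j\int_{\S^n}\frac{\ip{Du_j}e_+}{u_j^{n+1}}\,dx\le2\int_{\partial K_j}\ip ye_+W\,d\HH^n\to0.
\]
Use \eqref{area} again, and then sum \eqref{coarea} dyadically. As $j\to\infty$,
\begin{align*}
\int_{\partial K_j\cap\{\ip y\nu<t\}}|\ip ye|\,W\,d\HH^n&\le C\int_{\{u_j<t\}}|Du_j|\frac{\Psi_0(u_j)}{u_j}\,dx+o(1)\\
&\le C\Psi_0(t)+o(1).
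\end{align*}

The image of $\HH^n|_{\partial K}$ under $y\mapsto(y,\nu(y))$ is a support measure of $K$, and it is weakly continuous in $K$ \cite[Section 4.2]{Sch}. Apply this to the open set $\{(y,x):\ip yx<t,\ |\ip ye|>s\}$, where $s>0$. We obtain
\[
\HH^n(\{y\in\partial\Omega_R:\ \ip y\nu<t,\ |\ip ye|>s\})\le C_s\Psi_0(t).
\]
Let $t\to0$ and then $s\to0$. Up to a null set, $\partial\Omega_R\cap\{\ip y\nu=0\}$ lies in $e^\perp$. Two distinct points of $Z_{\Omega_R}$ are linearly independent, since $\Omega_R$ has interior points. The corresponding hyperplanes meet in an $\HH^n$-null set.
\end{proof}

\subsection{Solutions with more than one zero}
Suppose that $\Omega=\Omega_R$ and that $Z_\Omega$ has at least two points. Let $y_0$ be the centre of the inner ball in Lemma \ref{size}. Put $e_0=-y_0/|y_0|$, identify $e_0^\perp$ with $\R^n$, and define
\[
v(X)=u_\Omega(X+e_0),\qquad D_t=\{X\in\R^n:v(X)\le t\}\quad(0\le t\le R).
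\]
Since $v(X)\ge R(|X|/C_1-C_1)$, the convex sets $D_t$ lie in a ball independent of $R$. Every $x\in Z_\Omega$ has $\ip x{e_0}>0$, so $D_0$ is the central projection of $Z_\Omega$. Let $H_t$ be the support function of $D_t$.

The set $\partial v(X)$ is the orthogonal projection of the face $\partial u_\Omega(X+e_0)$. The point of this face above $Y\in\partial v(X)$ is $y=Y+(v(X)-\ip XY)e_0$. By convexity,
\begin{equation}\label{slope}
v(X)\le\ip Y{X-X_0}\quad\text{for }X_0\in D_0.
\end{equation}
Hence $|y|\asymp|Y|$ when $X\in D_R$. Over $D_R$, the Jacobians of the central and orthogonal projections are comparable to $1$, and $u_\Omega\asymp v$ at corresponding points. Lemma \ref{facet} gives $|\partial v(D_0)|=0$. Therefore \eqref{area} yields
\begin{equation}\label{chart}
\int_{\partial v(E)}\|Y\|\frac{G_0(|Y|)}{|Y|^{n+1}}\,dY\asymp\gamma\int_{E\setminus D_0}\|Dv\|\frac{\Psi_0(v)}v\,f\,dX
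\end{equation}
for every Borel set $E\subseteq D_R$ and every norm $\|\cdot\|$ on $\R^n$. The constants do not depend on the norm. By \eqref{doubling}, for any positive Borel function $P$ on $\S^{n-1}$,
\begin{equation}\label{polar}
\int_{\{se:\ e\in\S^{n-1},\ 0<s<P(e)\}}\|Y\|\frac{G_0(|Y|)}{|Y|^{n+1}}\,dY\asymp\int_{\S^{n-1}}\|e\|\,G_0(P(e))\,de.
\end{equation}
When $n=1$, $de$ is counting measure. For a convex body $D\subset\R^n$, let $\Per(D)=\int_{\partial D}\|\nu\|\,d\HH^{n-1}$. This is $n$ times a mixed volume, so it is monotone in $D$.

\begin{lem}\label{energy}
For $0\le s<t\le R$ and every norm,
\[
\int_{\S^{n-1}}\|e\|\,G_0\Big(\frac{t-s}{H_t(e)-H_s(e)}\Big)de\lesssim\gamma\,\Psi_0(t)\Per(D_t).
\]
\end{lem}

\begin{proof}
Let $0<a<(t-s)/(H_t(e)-H_s(e))$. The concave function $a\ip Xe-v(X)$ is at most $aH_t(e)-t$ on $\partial D_t$. At some point of $D_s$ it is at least $aH_s(e)-s$, which is larger. So its maximum over $D_t$ is attained in the interior, and $ae\in\partial v(D_t)$.

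Now use \eqref{polar} and \eqref{chart} with $E=D_t$. By the coarea formula, the right side of \eqref{chart} is at most
\[
\gamma\sup f\int_0^t\frac{\Psi_0(z)}z\Per(D_z)\,dz\lesssim\gamma\,\Psi_0(t)\Per(D_t).\qedhere
\]
\end{proof}

The next lemma is the reason why no relation between $G$ and $\Psi$ has to be assumed.

\begin{lem}\label{dichotomy}
If $Z_{\Omega_R}$ has at least two points for every small $R$, then \eqref{gap} holds, with $m(s)\le Cs^c$ for some $c>0$ and all small $s$.
\end{lem}

\begin{proof}
Let $Q=\Psi_0/G_0$ and let $N$ be a positive integer. The integrals $\int(H_t-H_{t/2})\,de$, for $t=2^{-k}R$ with $1\le k\le N$, have a sum bounded independently of $R$ and $N$. So for one such $t$ we have $H_t-H_{t/2}\lesssim1/N$ on half of $\S^{n-1}$. Lemma \ref{energy}, with the Euclidean norm, gives $N^\kappa G_0(t)\lesssim\gamma\Psi_0(t)$. By Lemma \ref{size}, $Q(t)\gtrsim N^\kappa Q(R)$.

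Fix $N$, independently of $R$, so large that $Q(t)\ge2Q(R)$. Starting from a small $R_0$, we obtain radii with
\[
2^{-N}R_i\le R_{i+1}\le R_i/2,\qquad Q(R_i)\ge2^iQ(R_0)\ge(R_0/R_i)^{1/N}Q(R_0).
\]
By \eqref{doubling}, $Q(s)\ge c's^{-1/N}$ for some $c'>0$ and all $s\le R_0$. With $\delta=\kappa/(2N)$, we conclude that
\[
m(s)\lesssim\frac{G_0(s^{1-\delta})}{\Psi_0(s)}\le\frac{s^{-\delta/\kappa}}{Q(s)}\le Cs^{1/(2N)}.\qedhere
\]
\end{proof}

The last estimate plays the role of Caffarelli's localization theorem \cite{Caf1} at $Z_\Omega$, where that theorem does not apply. For the $L_p$ Minkowski problem with $p<1$, compare \cite[Theorem 1.2(ii)]{BBC}.

\begin{lem}\label{thin}
Suppose that $\inf f>0$ and that $Z_{\Omega_R}$ has at least two points. Then there is no $c>0$ such that $|D_t|=O(t^c)$ as $t\to0$.
\end{lem}

\begin{proof}
Suppose that such a $c$ exists. In this proof, constants may depend on $\Omega_R$ and $c$, but not on $t$. The dimension $k$ of $D_0$ satisfies $1\le k\le n-1$; for $n=1$ this is already a contradiction. There are arbitrarily small $t$ with $|D_{t/2}|\le2^{-c/2}|D_t|$, since otherwise iteration would contradict the assumed decay. Fix such a $t$, and use the norm
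\[
\|Y\|=H_t(Y)+H_t(-Y).
\]
The set $D_t-D_t$ lies in a translate of $(n+1)D_t$. Hence $\Per(D_t)\le n(n+1)|D_t|$, and
\[
\int_{D_t}\|Dv\|\,dX=\int_0^t\Per(D_s)\,ds\lesssim t|D_t|.
\]
By Chebyshev's inequality, there is a Borel set $E\subseteq D_t\setminus D_{t/2}$ with $|E|\gtrsim|D_t|$ on which $v$ is differentiable and $\|Dv\|\lesssim t$. By \eqref{slope}, $\|Dv\|\ge v>t/2$ on $E$. Thus \eqref{chart} and \eqref{polar} give
\[
\gamma\,\Psi_0(t)|D_t|\lesssim\int_{\S^{n-1}}\|e\|\,G_0\Big(\frac t{\|e\|}\Big)de.
\]
Combining this with Lemma \ref{energy} for $s=0$, we get
\begin{equation}\label{reverse}
\int_{\S^{n-1}}\|e\|\,G_0\Big(\frac t{H_t(e)-H_0(e)}\Big)de\lesssim\int_{\S^{n-1}}\|e\|\,G_0\Big(\frac t{\|e\|}\Big)de.
\end{equation}

We show that \eqref{reverse} fails for small $t$. It is unchanged by a common translation of $D_0$ and $D_t$, so assume that $0\in D_0$. Let $L$ be the linear span of $D_0$. Let $\eps$ be the Hausdorff distance between $D_t$ and $D_0$, which tends to $0$ with $t$. Write
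\[
e=se'+\sqrt{1-s^2}\,e'',\qquad0\le s\le1,
\]
with unit vectors $e'\in L$ and $e''\in L^\perp$. Then $de=w(s)\,ds\,de'de''$, where $w(s)=s^{k-1}(1-s^2)^{(n-k-2)/2}$.

Put $b=\|e''\|\in(0,2\eps]$. Subadditivity of $H_t$ gives $H_t(e)-H_0(e)\le\eps s+b$. Also $\|e\|\gtrsim s$, because $D_t\supseteq D_0$, and $\big|\|e\|-\sqrt{1-s^2}\,b\big|\lesssim s$. Hence $\|e\|\asymp s+b$. So \eqref{reverse} implies that $I_\eps\lesssim I_1$ for some $b\in(0,2\eps]$, where
\[
I_a=\int_0^1(s+b)\,G_0\Big(\frac t{as+b}\Big)w(s)\,ds\in(0,\infty).
\]

Split $I_1$ at $s=\sqrt\eps/2$. For $s\ge\sqrt\eps/2$, we have $\eps s+b\le3\eps\le6\sqrt\eps\,(s+b)$. By \eqref{doubling}, this part of $I_1$ is at most $(6\sqrt\eps)^\kappa I_\eps$. In the other part, substitute $s=\sqrt\eps\,s'$ with $s'\le1/2$. Then
\[
\eps s'+b\le s+b\le s'+b,\qquad w(s)\,ds\lesssim\eps^{k/2}w(s')\,ds'.
\]
Altogether, $I_1\lesssim(\eps^{\kappa/2}+\eps^{k/2})I_\eps$. Since $k\ge1$, this contradicts $I_\eps\lesssim I_1$ for small $t$.
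\end{proof}

\section{Solutions to the Musielak-Orlicz-Gauss image problem}\label{sec4}

\subsection{Solutions in a narrow cone}
We return to general $G,\Psi\in\mathcal G_I^0$ and an arbitrary nonzero finite Borel measure $\mu$.

\begin{proposition}\label{cone}
Let $e\in\S^n$ satisfy $\mu(\{x:\ip xe>0\})>0$. Then there is a weak solution $\Omega$ with $u_\Omega>0$ on the closed hemisphere $\{x\in\S^n:\ip xe\ge0\}$.
\end{proposition}

\begin{proof}
Let $\vartheta=1-\inf p_\lambda/(2\sup p_\lambda)$, and fix $s>1$ with $\vartheta G(s,e)<G(1,e)$. Let $U$ be the closed spherical cap of radius $\eps$ about $e$, and let $\Gamma$ be the cone it generates. As $\eps\to0$,
\[
\lim\J(\Gamma\cap B)=\J([o,e])<\J([o,se])=\lim\,\min_{\xi\in U}\J([o,s\xi]).
\]
So, for small $\eps$, every $K\in\K$ with $K\subseteq\Gamma$ and $\J(K)\le\J(\Gamma\cap B)$ lies in $sB$. Hence $\J$ attains its minimum on
\[
\{K\in\K:\ K\subseteq\Gamma,\ \tV(K)\ge\tV(\Gamma\cap B)\}
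\]
at some $\Omega\subseteq sB$.

Suppose that $u_\Omega(x)=0$ for some unit vector $x$ with $\ip xe\ge0$. Then $r_\Omega$ vanishes on $\{\xi:\ip\xi x>0\}$, which contains at least half of $U$ in Lebesgue measure. Therefore
\[
\lambda(U)\min_UG(1,\cdot)\le\tV(\Omega)\le\vartheta\,\lambda(U)\max_UG(s,\cdot).
\]
For small $\eps$, this contradicts the choice of $s$. So $u_\Omega>0$ on the closed hemisphere. In particular $\J(\Omega)>0$, and Lemma \ref{var}(ii) shows that $\Omega$ is a weak solution.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Proposition \ref{cone} gives the first assertion and case (i). In cases (ii) and (iii), $\mu$ vanishes on great subspheres. By (i), we may therefore assume that $\mu$ is not concentrated on any closed hemisphere.

In case (ii), consider the closed sets
\[
A_k=\{x\in\S^n:\ \mu(B_\rho(x))\le k\rho^{n-1+1/k}\text{ for all }0<\rho\le1\},\qquad k\ge1.
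\]
Each measure $\mu|_{A_k}$ satisfies \eqref{frost} with $\eta=1/k$. By Lemma \ref{sublevel}, $\mu(Z_{\Omega_R}\cap A_k)=0$.

Let $x\notin\bigcup_kA_k$. For each $k$ there is $\rho_k\le1$ with $\mu(B_{\rho_k}(x))>k\rho_k^{n-1+1/k}$, and necessarily $\rho_k\to0$. Thus, for every $\eta>0$, we have $\mu(B_\rho(x))\ge\rho^{n-1+\eta}$ for arbitrarily small $\rho$. The Vitali covering lemma shows that $\S^n\setminus\bigcup_kA_k$ has Hausdorff dimension at most $n-1$. It is therefore $\mu$-null, and $\Omega_R$ is exact.

In case (iii), if some $Z_{\Omega_R}$ has at most one point, then $\Omega_R$ is exact. Otherwise \eqref{gap} holds by Lemma \ref{dichotomy}, and case (ii) applies.\qed

\subsection{Proof of Theorem \ref{main2}}
Suppose that $Z_{\Omega_R}$ has at least two points for every small $R$. Fix one such $R$. Lemmas \ref{dichotomy} and \ref{sublevel}, with $\mu'=\mu$ and $\eta=1$, give $\mu(\{u_{\Omega_R}<t\})=O(t^c)$ for some $c>0$. Since $\inf f>0$, it follows that $|D_t|=O(t^c)$. This contradicts Lemma \ref{thin}. Hence, for some $\Omega=\Omega_R$, the set $Z_\Omega$ has at most one point. This $\Omega$ is exact.

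The regularity now follows as in \cite{BBC,BF,CW} from Caffarelli's theorems, which we recall. Let $v$ be convex in an open ball, with $\det D^2v$ bounded between two positive constants in the Alexandrov sense. Then the contact set of $v$ with a supporting affine function is a point or has no extreme point in the ball \cite{Caf1}. If $v$ is strictly convex, then it is locally $C^{1,\alpha}$ for some $\alpha>0$ \cite{Caf3}. If in addition $\det D^2v$ is locally $C^\alpha$, then $v$ is locally $C^{2,\alpha}$ \cite{Caf2}.

By \eqref{area}, $S(\Omega,\cdot)$ has a density on $\S^n\setminus Z_\Omega$ that is locally bounded between positive constants. So, for each unit vector $x_1\notin Z_\Omega$, these theorems apply near $X=0$ to the function $v(X)=u_\Omega(X+x_1)$ on $x_1^\perp$.

Suppose that the normal cone at some $y\in\partial\Omega$ is not a ray. It contains no line, so it has at least two extreme rays. One of them is spanned by a unit vector $x_1\notin Z_\Omega$. The contact set $\{X:v(X)=\ip y{X+x_1}\}$ then has $0$ as an extreme point and is not a single point, a contradiction. Thus every boundary point has a unique normal, and $\partial\Omega$ is $C^1$.

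Equivalently, the functions $v$ above are strictly convex. Hence $u_\Omega$ is locally $C^{1,\alpha}$ off $Z_\Omega$. For smooth data, \eqref{MA} then expresses the Monge-Amp\`ere density as a positive, locally H\"older continuous function. So $u_\Omega$ is locally $C^{2,\alpha}$ off $Z_\Omega$, and it is smooth there by Schauder theory.\qed

\subsection{Proof of Corollary \ref{corpq}}
Since $\tC_{p,q}$ is homogeneous of degree $q-p\ne0$, a dilation makes $\tau=1$. The second assertion follows from Theorem \ref{main2}. For $p<q$, the first follows from Theorem \ref{main1}(ii).

For completeness, we include the case $p>q$. By Theorem \ref{main1}(i), we may assume that $\mu$ is not concentrated on any closed hemisphere. By \eqref{coercive}, $\J$ has a minimizer $\Omega$ on $\{\tV\ge1\}$, which is a weak solution by Lemma \ref{var}(ii). If $o\in\partial\Omega$, then passing to the convex hull of $\Omega\cup sB$ raises $\tV$ by at least $cs^q$ and $\J$ by at most $Cs^p$. After a dilation, this contradicts minimality for small $s$. So $\Omega\in\K_0$.\qed

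\section{Appendix: examples}\label{sec5}

Both examples satisfy all the hypotheses of \cite[Theorem 1.2]{LSYY}.

\begin{example}
Let $G=z^{n+1}/(n+1)$, $\Psi=z$ and $\lambda=d\xi$. These functions satisfy both \eqref{gap} and \eqref{power}, and $\tC_\Theta(\Omega,\cdot)$ is the restriction of $S(\Omega,\cdot)$ to $\S^n\setminus Z_\Omega$. Since $\int x\,dS(\Omega,x)=0$, an exact solution satisfies
\[
-\int_{\S^n}x\,d\mu=\tau\int_{Z_\Omega}x\,dS(\Omega,x).
\]
The right side lies in the convex cone $\{u_\Omega=0\}$. So $e\in Z_\Omega$ whenever $\int x\,d\mu$ is a negative multiple of $e\in\S^n$.

For $d\mu=(2-\ip xe)\,dx$, the zero allowed in Theorem \ref{main2} must therefore occur. For $\mu=dx+\delta_e+2\delta_{-e}$, where $\delta_{\pm e}$ are unit point masses, there is no exact solution.
\end{example}

\begin{example}
For every $n\ge1$, we construct $G=\Psi\in\mathcal G_I^0$ and a smooth positive $p_\lambda$ such that, for $\mu=dx$, the support function of every weak solution has at least two zeros. No weak solution is then $C^1$. For $n=1$, the set $Z_\Omega$ is a nondegenerate arc, so no solution is exact.

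Let $U_0,\dots,U_{n+1}$ be congruent caps centred at the vertices of a regular simplex inscribed in $\S^n$. Choose them so small that every open hemisphere contains one of them, and that points of different caps have negative inner product. For small $\eps>0$, choose $p_\lambda$ so that
\[
\lambda(U_0)=1,\qquad\lambda(U_i)=\eps\quad(i\ge1),\qquad\lambda\Big(\S^n\setminus\bigcup_iU_i\Big)=\eps^2.
\]
For $L\ge2$, let
\[
g(z)=\big(L+\log(1+1/z)\big)^{-2},\qquad G(z)=\Psi(z)=\int_0^zg(s)\,\frac{ds}s.
\]
Then $G\in\mathcal G_I^0$ is unbounded and $g$ is increasing. Put $t=\exp(-L)$. We have $g(r)\le9g(s)$ whenever $s>t$ or $r\le\sqrt s$. By Lemma \ref{steep} with $\delta=1/2$, we can fix $L$ so large that $|E_t(K)|\le|U_0|/2$ for all $K\in\K$.

Let $\Omega$ be a weak solution, and suppose that $Z_\Omega$ has at most one point. For Borel sets $\omega\subseteq\S^n\setminus Z_\Omega$,
\[
|\omega|=\tau\int_{\{r_\Omega>0,\ \alpha_\Omega\in\omega\}}\frac{g(r_\Omega(\xi))}{g(u_\Omega(\alpha_\Omega(\xi)))}\,d\lambda(\xi).
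\]
The integrand is at least $1$, and it is at most $9$ where $\alpha_\Omega(\xi)\notin E_t(\Omega)$. Also $\ip\xi{\alpha_\Omega(\xi)}>0$ almost everywhere in the domain of integration. Take first $\omega=\S^n\setminus Z_\Omega$, and then $\omega=U_j\setminus(E_t(\Omega)\cup Z_\Omega)$. This gives, for every $j$,
\[
\tau\lambda(\{r_\Omega>0\})\le|\S^n|,\qquad\frac{|U_0|}2\le9\tau\big(\lambda(U_j\cap\{r_\Omega>0\})+\eps^2\big).
\]

If $Z_\Omega$ is empty, then $\tau\le|\S^n|$, and we take $j=1$. If $Z_\Omega=\{x_0\}$, then $r_\Omega$ is positive on the open hemisphere about $-x_0$ and vanishes on the open hemisphere about $x_0$. The first fact gives $\tau\eps\le|\S^n|$, and the second lets us choose $j$ with $r_\Omega=0$ on $U_j$. In both cases $|U_0|\le36\eps|\S^n|$, which is false for small $\eps$.
\end{example}

\end{document}
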